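\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\R}{{\bf R}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\newcommand{\Note}{{\bf Note}{\hskip 0.1in}}
\title{SHARP BOUNDARY ESTIMATES\\ FROM ONE TEST FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Davies' theorem that a Hardy inequality
forces sharp $L^{2}$ boundary decay of every function in the domain of
a second order elliptic operator. One calculation bounds both the
function and its gradient, and also supplies the trial functions which
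give the rate of convergence of the eigenvalues under a shrinking of
the region. The operator monotonicity of fractional powers is not
used. The hypotheses are those of Davies, and the conclusions are
somewhat stronger.
\par
keywords: Hardy inequality, boundary decay, Dirichlet eigenvalues,
domain perturbation.
\end{abstract}

\section{Introduction}

Let $H\geq 0$ be a second order elliptic operator with Dirichlet
boundary conditions on a region $U$, and let $Q$ be its quadratic
form. Suppose that
\[
\int_{U}\frac{|f|^{2}}{d^{2}}\leq c^{2}\left(Q(f)+a\|f\|_{2}^{2}\right)
\]
on $C_{c}^{\infty}(U)$, where $c\geq 2$, $a\geq 0$ and $d$ is a
positive function with $|\nabla d|\leq 1$, typically the distance to
$\partial U$. Davies \cite[Th.~4]{D2} deduced from this alone that
\begin{equation}
\int_{\{d<\eps\}}\frac{|f|^{2}}{d^{2}}\leq
c^{2+2/c}\eps^{2/c}\|(H+a)f\|_{2}\|(H+a)^{1/c}f\|_{2}
\label{davies}
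\end{equation}
for every $f\in\Dom(H)$ and $\eps>0$. He then obtained a similar bound
for $|\nabla f|^{2}$, and showed that removing the strip
$\{d\leq\eps\}$ changes each eigenvalue by $O(\eps^{2/c})$; see
\cite[Ths.~8 and 13]{D2}. The power of $\eps$ in (\ref{davies}) cannot
be increased, \cite[Examples~5 and 6]{D2}.

These theorems sharpened results in \cite{EHK,D1}. Versions have since
been given for the $p$-Laplacian \cite{FHT}, for singular metrics
\cite{M} and for fourth order operators \cite{B}. The method of
\cite{D1} was recently used in \cite{Y} to show that $c\geq 2$ is
automatic when $H$ is the Laplacian on a bounded Euclidean region and
$d$ is the distance to the boundary.

The proof of (\ref{davies}) in \cite{D2} pairs $(H+a)f$ with
$\max\{d,\eps\}^{-2/c}f$. The pairing is bounded below by a standard
identity together with Hardy's inequality, and above by the
L\"owner--Heinz theorem on the operator monotonicity of fractional
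powers. The gradient bound then needs a second weight and a second
calculation, into which (\ref{davies}) is inserted. The eigenvalue
bound needs a third weight, two further lemmas and an argument from
\cite{D1}.

We shorten this route by means of two observations. The first is that
one should test against the solution $u$ of
\[
tu+m^{2}u=f,
\]
where $t\geq 0$ and $m$ is a truncation of $(d/\eps)^{1/c}$. The term
$m^{2}u$ yields the integral in (\ref{davies}), while the term $tu$
yields the whole energy of $u$ with no further work. Thus $t=0$ gives
(\ref{davies}), and $t=1$ gives both the gradient bound and the trial
functions for the eigenvalues. The second observation is that if $m$ is
also truncated from above, at the right height, then the
L\"owner--Heinz theorem can be replaced by the fact that the graph of
$x^{2/c}$ lies below its tangents. The resulting Theorem~\ref{main}
involves no fractional powers of operators, and its proof uses no
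spectral theory. It implies (\ref{davies}), with the same constant, by
H\"older's inequality.

The power weight, its truncation at $d=\eps$ and its combination with
the identity (\ref{identity}) below are taken from \cite{D2}. That
identity is the basis of Agmon's method \cite{Ag}; see \cite{LW} for
related decay estimates on manifolds. Replacing a weight $w$ by
$w/(1+tw)$ is also familiar in that subject, as a regularisation in
which $t\to 0$. Here we keep $t$ fixed and use the extra term which it
produces.

\section{Definitions}

Our setting is that of \cite{D2}. Thus $U$ is a Riemannian manifold,
which need not be complete or bounded, and $\sigma>0$ and $V\geq 0$ are
measurable functions, defined almost everywhere, such that $\sigma^{2}$
and $V\sigma^{2}$ are locally integrable. Integrals are taken with
respect to the Riemannian volume, while $\|\cdot\|_{2}$ and
$\langle\cdot,\cdot\rangle$ refer to the $L^{2}$ space with weight
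$\sigma^{2}$. The form
\begin{equation}
Q(f):=\int_{U}\left(|\nabla f|^{2}+V|f|^{2}\right)\sigma^{2}
\label{form}
\end{equation}
is assumed to be closable on $C_{c}^{\infty}(U)$. We write $Q$ for its
closure too, and $H$ for the associated self-adjoint operator. Given
$a\geq 0$ we put
\[
A:=H+a,\qquad E(f,g):=Q(f,g)+a\langle f,g\rangle,\qquad E(f):=E(f,f),
\]
so that $E(f,g)=\langle Af,g\rangle$ whenever $f\in\Dom(H)$ and
$g\in\Dom(Q)$.

We fix a positive Lipschitz function $d$ on $U$ with $|\nabla d|\leq 1$
almost everywhere. Our standing hypothesis is that the Hardy inequality
(HI)
\[
\int_{U}\frac{|f|^{2}}{c^{2}d^{2}}\,\sigma^{2}\leq E(f)
\]
holds on $C_{c}^{\infty}(U)$ for some $c\geq 2$. We put
$\theta:=2/c\in(0,1]$.

If $f_{j}\in C_{c}^{\infty}(U)$ converge to $f$ in the form norm, then
$\nabla f_{j}$ converge in the weighted $L^{2}$ norm, and $\nabla f$
denotes their limit. By passing to an almost everywhere convergent
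subsequence one sees that (\ref{form}) and HI hold throughout
$\Dom(Q)$. The following routine fact, also used in \cite{D2}, makes
our test function admissible.

\begin{lemma}\label{mult}
Multiplication by a bounded Lipschitz function $\psi$ is a bounded
operator on $\Dom(Q)$, and
$\nabla(\psi f)=\psi\nabla f+f\nabla\psi$.
\end{lemma}

\Proof Let $f\in C_{c}^{\infty}(U)$. Mollifying $\psi f$ in local
coordinates gives smooth functions, supported in a fixed compact set,
which converge to $\psi f$ boundedly and almost everywhere together
with their gradients. By dominated convergence $\psi f\in\Dom(Q)$, with
the stated gradient. Hence
$Q(\psi f)\leq 2\|\psi\|_{\infty}^{2}Q(f)
+2\|\nabla\psi\|_{\infty}^{2}\|f\|_{2}^{2}$,
and the general case follows by density.

\section{The main theorems}

\begin{theorem}\label{main}
If $f\in\Dom(H)$, $\eps>0$ and $t\geq 0$ then
\[
\int_{\{d<\eps\}}\left(t|\nabla f|^{2}
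+\frac{|f|^{2}}{c^{2}d^{2}}\right)\sigma^{2}
\leq(1+t)^{2}(c\eps)^{2/c}\,\|Af\|_{2}^{2/c}\,E(f)^{1-1/c}.
\]
\end{theorem}

\Proof Let $f\neq 0$, so that $E(f)>0$ by HI, and put
\[
s:=c\eps\|Af\|_{2}\,E(f)^{-1/2},\qquad k:=(1-\theta)s^{\theta}.
\]
The right-hand side is $(1+t)^{2}s^{\theta}E(f)$. The left-hand side is
at most $(1+t)E(f)$ by HI, so we may assume that $s^{\theta}<1/(1+t)$.
Define $\phi$, $m>0$ and $u$ by
\[
\phi=\frac{1}{t+m^{2}}
:=\max\left\{k,\ \frac{1}{t+\max\{1,d/\eps\}^{\theta}}\right\},
\qquad u:=\phi f.
\]
Thus $m$ is $(d/\eps)^{1/c}$ truncated below at $1$ and, if $k>0$,
above at $(k^{-1}-t)^{1/2}>1$. In particular $m=1$ on $\{d\leq\eps\}$,
and $|\nabla m|\leq m/(cd)$ almost everywhere. Since $\phi$, $m\phi$
and $m^{2}\phi$ are bounded and Lipschitz, Lemma~\ref{mult} applies to
$u$, $mu$ and $m^{2}u$, and the product rule gives
\begin{equation}
\re\nabla(m^{2}u)\cdot\overline{\nabla u}
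=|\nabla(mu)|^{2}-|\nabla m|^{2}|u|^{2}.
\label{identity}
\end{equation}
Writing $f=tu+m^{2}u$ and applying HI to $mu$ we obtain
\begin{align}
\re E(f,u)
&=tE(u)+E(mu)-\int_{\{d\geq\eps\}}|\nabla m|^{2}|u|^{2}\sigma^{2}
\nonumber\\
&\geq tE(u)+\int_{\{d<\eps\}}\frac{|u|^{2}}{c^{2}d^{2}}\,\sigma^{2}.
\label{lower}
\end{align}

The tangent to the concave function $x^{\theta}$ at $x=s$ is
$k+\theta s^{\theta-1}x$. Since
$k\leq\phi\leq\max\{k,(\eps/d)^{\theta}\}$, it follows that
$0\leq\phi-k\leq\theta s^{\theta-1}\eps/d$. By the Schwarz inequality
and HI,
\begin{align}
\re E(f,u)&=kE(f)+\re\langle Af,(\phi-k)f\rangle\nonumber\\
&\leq kE(f)+\theta s^{\theta-1}c\eps\|Af\|_{2}E(f)^{1/2}
=s^{\theta}E(f).
\label{upper}
\end{align}
The theorem follows from (\ref{lower}) and (\ref{upper}), because
$\phi=1/(1+t)$ on the open set $\{d<\eps\}$.

\medskip
We next put this in the form stated by Davies.

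\begin{corollary}\label{cor}
If $f\in\Dom(H)$ and $\eps>0$ then
\begin{equation}
\eps^{-2}\int_{\{d<\eps\}}|f|^{2}\sigma^{2}\leq
\int_{\{d<\eps\}}\frac{|f|^{2}}{d^{2}}\,\sigma^{2}
\leq c^{2+2/c}\eps^{2/c}\|Af\|_{2}\|A^{1/c}f\|_{2}
\label{function}
\end{equation}
and
\begin{equation}
\int_{\{d<\eps\}}|\nabla f|^{2}\sigma^{2}
\leq 4c^{2/c}\eps^{2/c}\|Af\|_{2}\|A^{1/c}f\|_{2}.
\label{gradient}
\end{equation}
\end{corollary}

\Proof The numbers $M_{p}:=\|A^{p/2}f\|_{2}^{2}$ are the moments of a
spectral measure, so $M_{1}^{2-\theta}\leq M_{2}^{1-\theta}M_{\theta}$
by H\"older's inequality. Multiplying by $M_{2}^{\theta}$ and taking
square roots gives
\[
\|Af\|_{2}^{2/c}E(f)^{1-1/c}\leq\|Af\|_{2}\|A^{1/c}f\|_{2}.
\]
Now take $t=0$ and $t=1$ in Theorem~\ref{main}.

\medskip
\Note The bound (\ref{function}) is exactly \cite[Th.~4]{D2}. The bound
(\ref{gradient}) is \cite[Th.~8]{D2}, with the factor $4$ in place of
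$1+(1+c)^{2+2/c}$. Its constant $4c^{2/c}$ is less than $9$ for every
$c$. It equals $8$ both for $c=2$ and for $c=4$, where the constants in
\cite{D2} are $56$ and about $114$ respectively.

\begin{example}
The constant in (\ref{function}) cannot be reduced under the present
hypotheses. Let $H$ be the Dirichlet Laplacian on a bounded region in
$\R^{N}$, with smallest eigenvalue $\lambda$ and corresponding
normalised eigenfunction $f$. Then HI holds with $a=0$ and the constant
function $d:=c^{-1}\lambda^{-1/2}$. For $\eps>d$ the second inequality
in (\ref{function}) reads
$c^{2}\lambda\leq c^{2}\lambda(\eps/d)^{2/c}$, and we may let $\eps$
decrease to $d$. This does not decide the conjecture of \cite{D2} on the
optimality of the constant if $d$ is required to be the distance to the
boundary.
\end{example}

\section{Perturbation of the domain}

In this section $H$ is assumed to have compact resolvent, with
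eigenvalues $\lambda_{1}(U)\leq\lambda_{2}(U)\leq\cdots$. Let
$U_{\eps}$ be an open subset of $U$ containing $\{d>\eps\}$, and let
$D_{\eps}$ be the closure of $C_{c}^{\infty}(U_{\eps})$ in $\Dom(Q)$.
The Dirichlet eigenvalues $\lambda_{n}(U_{\eps})$ are the min-max
values of $Q$ on $D_{\eps}$, so
$\lambda_{n}(U)\leq\lambda_{n}(U_{\eps})$. For an upper bound we use
$f-2u$, where $u$ is the test function above with $t=1$. The next lemma
confirms that it satisfies the new boundary condition.

\begin{lemma}\label{vanish}
If $\psi\geq 0$ is bounded and Lipschitz, and vanishes on
$\{d\leq\eps\}$, then $\psi f\in D_{\eps}$ for all $f\in\Dom(Q)$.
\end{lemma}

\Proof By Lemma~\ref{mult} it suffices to treat
$f\in C_{c}^{\infty}(U)$. For $\delta>0$ the Lipschitz function
$(\psi-\delta)_{+}f$ has compact support in $U_{\eps}$, so it lies in
$D_{\eps}$ by mollification. As $\delta\to 0$ it tends to $\psi f$ in
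the form norm, by dominated convergence.

\medskip
We pass from approximation in energy to eigenvalues by orthogonal
projection, as is customary in the analysis of the Rayleigh--Ritz
method, \cite[Ch.~6]{SF}. See \cite{LMS} for an earlier use of
projections in domain perturbation.

\begin{theorem}\label{eigen}
Put $\mu:=\lambda_{n}(U)+a$ and $\eta:=4(c^{2}\eps^{2}\mu)^{1/c}$. If
$\eta<1$ then
\[
\lambda_{n}(U_{\eps})+a\leq\frac{\mu}{1-\eta}.
\]
In particular, if $\eps$ is so small that $\eta\leq 1/2$ then
\[
0\leq\lambda_{n}(U_{\eps})-\lambda_{n}(U)
\leq 8c^{2/c}\mu^{1+1/c}\eps^{2/c}.
\]
\end{theorem}

\Proof By HI we have $\lambda_{1}(U)+a>0$, so $\Dom(Q)$ is a Hilbert
space with inner product $E$. Let $P$ be the orthogonal projection of
this space onto $D_{\eps}$, and let $L$ be the span of the first $n$
eigenfunctions of $H$.

If $0\neq f\in L$ then $\|Af\|_{2}^{2}\leq\mu E(f)$, so
$4s^{\theta}\leq\eta<1$ and the construction in the proof of
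Theorem~\ref{main} applies with $t=1$. By Lemma~\ref{vanish} we have
$f-2u=(1-2\phi)f\in D_{\eps}$. Hence (\ref{lower}) and (\ref{upper})
give
\[
E(f)-E(Pf)=E(f-Pf)\leq E(2u)\leq\eta E(f).
\]
Thus $E(Pf)\geq(1-\eta)E(f)>0$, and $PL$ has dimension $n$. Since
$E(Pf)=E(f,Pf)=\langle Af,Pf\rangle$, we also have
\[
E(Pf)^{2}\leq\mu E(f)\|Pf\|_{2}^{2}
\leq\frac{\mu}{1-\eta}\,E(Pf)\|Pf\|_{2}^{2}.
\]
The Rayleigh quotient of $E$ is therefore at most $\mu/(1-\eta)$ on
$PL$, and the min-max principle completes the proof.

\section{Elliptic operators}

The operators with measurable coefficients treated in
\cite[Section~5]{D2} need no separate argument. Let $U\subseteq\R^{N}$
be bounded, let $d$ be the distance to $\partial U$, and suppose that
the Dirichlet Laplacian satisfies HI with $c=2$ and some $a\geq 0$.
This holds if $\partial U$ is $C^{2}$, by \cite{BM}. Let $H$ be the
operator in $L^{2}(U,\rmd^{N}x)$ associated with the form
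\[
Q(f):=\int_{U}\sum_{i,j}a^{i,j}\,
\partial_{i}f\,\overline{\partial_{j}f}
\]
on $W_{0}^{1,2}(U)$, where the matrix $(a^{i,j})$ is measurable, real
and symmetric, with eigenvalues in $[1,\alpha^{2}]$.

Our proofs never differentiate the inner product on gradients, so they
remain valid when it is the one defined by $(a^{i,j})$. For this inner
product the gradient of $d/\alpha$ has length at most $1$, and HI holds
for $d/\alpha$ with $c=2\alpha$. Replacing $d,\eps,c$ by
$d/\alpha,\eps/\alpha,2\alpha$ gives the following result.

\begin{theorem}
If $f\in\Dom(H)$, $\eps>0$ and $t\geq 0$ then
\[
\int_{\{d<\eps\}}\left(t|\nabla f|^{2}+\frac{|f|^{2}}{4d^{2}}\right)
\leq(1+t)^{2}(2\eps)^{1/\alpha}\|Af\|_{2}\|A^{1/(2\alpha)}f\|_{2}.
\]
Moreover Theorem~\ref{eigen} holds with $c=2\alpha$ and with
$\eps/\alpha$ in place of $\eps$ in its numerical bounds, so that
$\eta=4(4\eps^{2}\mu)^{1/(2\alpha)}$.
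\end{theorem}

This contains Theorems 14--16 of \cite{D2}, with explicit constants,
and hence the boundary estimates from which the heat kernel and
spectral density bounds of that paper are derived.

\end{document}
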